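# Sharp lower-tail asymptotics for the half-space KPZ equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** For the narrow-wedge half-space KPZ equation with boundary parameter $A=-1/2$, we determine the lower-tail probability at depth $s$ up to a factor $e^{O(\log^5 s)}$, uniformly over times $T\ge T_0$. In the deep tail, and in particular at every fixed time, we determine it up to a factor $1+o(1)$. We also show that the leading rate is the same for every real $A$ once $s\gg T^{5/12}$. This gives the lower-tail large deviation rate function for all boundary parameters.

## 1. Introduction

Let $Z_A$ solve $\partial_tZ=\frac12\partial_x^2Z+Z\xi$ on $[0,\infty)$, with $\partial_xZ=AZ$ at $x=0$ and $Z(0,\cdot)=\delta_0$. Here $\xi$ is space-time white noise. Put
$$\Upsilon^A_T=T^{-1/3}\big(\log Z_A(2T,0)+T/12\big),$$
and let $\Upsilon_T^{\rm full}$ be the same quantity for the equation on the whole line.

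### Previous results

Kim [17] proved upper and lower bounds on $\mathbb P(\Upsilon_T^{-1/2}\le -s)$. His unconditional upper bound has exponent $3/2$ in the deep tail. Zhong [25] improved the bounds to
$$e^{-\frac{2(1+C\epsilon)}{15\pi}T^{1/3}s^{5/2}}+e^{-\frac{1+C\epsilon}{24}s^3}\le \mathbb P(\Upsilon_T^{-1/2}\le -s)\le e^{-\frac{2(1-C\epsilon)}{15\pi}T^{1/3}s^{5/2}}+e^{-K_\epsilon s^3-\epsilon T^{1/3}s}+e^{-\frac{1-C\epsilon}{24}s^3}.$$
These identify the leading term of the logarithm when $s\ll T^{1/6}$ or $s\gg T^{2/3}$. For $s=zT^{2/3}$ with $z>0$ fixed and $T\to\infty$, Tsai [23] proved that the leading term is $-\Phi(s,T)$, where
$$\Phi(s,T)=\frac{T^2}{2\pi^6}\Big(\frac4{15}(1+y)^{5/2}-\frac4{15}-\frac23y-\frac12y^2\Big),\qquad y=\frac{\pi^2s}{T^{2/3}}.$$
I know of no rigorous expansion beyond leading order in the half-space, and of no rigorous lower-tail asymptotics for $A\neq-1/2$.

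In the full space, following [8, 11], Charlier, Claeys and Ruzza [9] found the Laplace transform up to a bounded factor. At fixed $T$, their bounds on the logarithm of the probability itself differ by order $s^{3/2}\log s$.

### New results

Let $g(k)=\frac12\log\left|\frac{k+1}{k-1}\right|$ and $\Xi(x)=(1+x)\log(1+x)-x$. For $r>0$ define
$$X=\frac{Tr^2}{\pi^2},\qquad N=\frac T{\pi^4}\Big(r^2+\frac23r^3\Big),\qquad I=\frac{T^2}{\pi^6}\Big(\frac23r^3+\frac56r^4+\frac4{15}r^5\Big),$$
$$S=\frac X4+\frac{2Xr}{\pi^2}\int_0^\infty k^2\,\Xi\Big(\frac{g(k)}{rk}\Big)dk .$$
At $r=r(s):=\sqrt{1+\pi^2sT^{-2/3}}-1$ we have $I=2\Phi(s,T)$.

**Theorem 1.** Let $(\Upsilon,b)$ be $(\Upsilon_T^{-1/2},\frac12)$ or $(\Upsilon_T^{\rm full},1)$, and fix $T_0>0$. Let $r$ be the largest solution of
$$T^{1/3}s=\frac T{\pi^2}(r^2+2r)-\log(1+N/b),$$
and set $\Psi=b\,(I-N+r/6)+(1-b)S$.

(a) There are $C,s_0$, depending only on $T_0$, such that for all $s\ge s_0$ and $T\ge T_0$,
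$$\big|\log\mathbb P(\Upsilon\le-s)+\Psi\big|\le C\log^5s .$$

(b) If $s\to\infty$ with $T\ge T_0$ and $T^{2/3}\log^{12}s=o(s)$, then
$$\mathbb P(\Upsilon\le-s)=(1+o(1))\,\frac{e^{b^2+b\zeta'(-1)}}{(2X/\pi)^{b/12}\sqrt{2\pi bN}}\;e^{-\Psi},$$
where $\zeta$ is the Riemann zeta function.

For example, in Tsai's regime $s=zT^{2/3}$, part (a) gives
$$\log\mathbb P(\Upsilon_T^{-1/2}\le-s)=-\tfrac12I-\tfrac12N\big(\log (2N)-1\big)-\tfrac12S+O(\log^5T),$$
with $I,N,S$ evaluated at $r=\sqrt{1+\pi^2z}-1$. This adds the terms of order $T\log T$ and $T$ to the known term of order $T^2$.

**Theorem 2.** Fix $A\in\mathbb R$ and $T_0>0$, and let $\eta=T^{2/9}s^{-5/6}+T^{5/9}s^{-4/3}$. There are $C,\eta_0>0$ such that whenever $T\ge T_0$ and $\eta\le\eta_0$,
$$\big|\log\mathbb P(\Upsilon_T^A\le-s)+\Phi(s,T)\big|\le C\eta\,\Phi(s,T).$$

Thus Tsai's large deviation theorem holds for every $A$. At fixed $T$, for every $A$,
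$$\log\mathbb P(\Upsilon^A_T\le -s)=-\frac{2T^{1/3}}{15\pi}s^{5/2}+\frac{T^{2/3}}{4\pi^2}s^2+O(s^{5/3}).$$
Theorem 2 does not cover $s\lesssim T^{5/12}$, and the power $5$ in Theorem 1(a) is not claimed to be optimal.

### Inputs and notation

Write $c=T^{1/3}$, $\mathcal L=\log s$, $\beta=2b$ and $\langle x\rangle=\sqrt{1+x^2}$. Put
$$f[x,y]=\frac{f(x)-f(y)}{x-y},\qquad U_\varrho(z)=\int\log|z-y|\,\varrho(y)dy.$$
Unless stated otherwise, $s$ is large and implicit constants depend only on $T_0$.

Let $P_V$ be the law on $\mathbb R^n$ with density proportional to $e^{-b\mathcal H_V}$, where
$$\mathcal H_V=\sum_i V(\lambda_i)-\sum_{i\ne j}\log|\lambda_i-\lambda_j|.$$
With $\Lambda=4n^{2/3}$ and $V_0(x)=(x-\Lambda/2)^2/\sqrt\Lambda$, the law $P_{V_0}$ is the GOE or GUE in reflected edge coordinates. Its equilibrium density is
$$\rho_n(x)=\pi^{-1}\big(x(1-x/\Lambda)\big)_+^{1/2}.$$
It has mass $n$ and increases to $\rho_\infty(x)=\pi^{-1}x_+^{1/2}$. Up to an additive constant, $V_0-2U_{\rho_n}$ equals a function $D_n\ge\frac43x_-^{3/2}$ that vanishes on $[0,\Lambda]$.

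We use the following known facts.

* **(F1)** [21] Under $P_{V_0}$, the smallest particles converge jointly in law to the reflected Airy$_\beta$ points $\lambda_1<\lambda_2<\cdots$.
* **(F2)** [3, 19] for $b=\frac12$, and [7] for $b=1$. With $\varphi(\lambda)=\log(1+e^{c(s-\lambda)})$,
$$\mathbb E\exp\big(-b^2e^{c(\Upsilon+s)}\big)=Q(s):=\mathbb E\exp\Big(-b\sum_k\varphi(\lambda_k)\Big).$$
* **(F3)** [18] Uniformly in $n$, $P_{V_0}(|\lambda_{\min}|>t)\le Ce^{-t/C}$.
* **(F4)** [2] $\log\mathbb P(\lambda_1\ge s)=-bs^3/12-(1-b)\frac{\sqrt2}3s^{3/2}+O(\log s)$.
* **(F5)** The FKG inequality [16]: under a log-supermodular density, increasing functions are positively correlated. This covers independent variables. It also covers the ordered particles under $P_{V_0}$, since $\log(\lambda_j-\lambda_i)$ is supermodular.

The main step is the following estimate.

**Proposition 3.** Let $r=r(s)$, $\varepsilon=\min(1,1/r)$ and $\theta=\min(1,\varepsilon\mathcal L)$. For all $T\ge T_0$,
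$$\log Q(s)=-b(I+r/6)-(1-b)S+O(\mathcal L^5).\tag{1}$$
There is a constant $X_*$ such that, if $X\ge X_*$,
$$\log Q(s)=-b\Big(I+\frac r6+\frac1{12}\log\frac{2X}\pi-\zeta'(-1)\Big)-(1-b)S+O(\theta\mathcal L^5).\tag{2}$$

We prove it by transporting the Gaussian ensemble to a tilted one, a method of [4, 22]. The tilted equilibrium density appears in [8, 10]. The error is controlled by a rigidity bound that is uniform in $n$ and in the tilt.

We record some elementary facts at $r=r(s)$. We have $dI/ds=cN$ and $N\asymp(1+r)X$. Also,
$$r\asymp s/c^2,\quad X\asymp s^2/c\quad(r\le1);\qquad r\asymp\sqrt s/c,\quad X\asymp cs\quad(r\ge1).$$
In particular $N\lesssim s^{3/2}$. For $r\le1$,
$$I=\frac{s^3}{12}+O(X^2),\qquad S=\frac{\sqrt2}3s^{3/2}+O\Big(X\log\frac2r\Big),\qquad X\log\frac2r\lesssim(1+X)\mathcal L.\tag{3}$$
To obtain the formula for $S$, replace $g(k)$ by $1/k$ and use $\int_0^\infty k^2\Xi(k^{-2})dk=2\pi/3$. The error of this replacement is at most
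$$CX\int_0^\infty|kg-1|\log\Big(1+\frac{g+1/k}{rk}\Big)dk\lesssim X\log\frac2r.$$
For $r\ge1$, the bound $\Xi(x)\le x^2/2$ gives $S\lesssim X$. Hence $S\lesssim s^{3/2}$ in all cases.

## 2. Rigidity uniform in the number of particles

The resampling identity below is a variant of Ameur's Lagrange interpolation identity [1]. Deducing a discrepancy bound from the size of a polynomial and of its derivative at its zeros goes back to Blatt [5].

**Lemma 4.** Fix $K\ge1$ and let $s\ge10$. Let $\varrho\ge0$ have mass $n$ and vanish off a compact interval $J$ of length at least $1$, whose left endpoint lies in $[-s^K,s^K]$. Suppose that:

1. $\varrho(x)\le s^K\langle x\rangle^{1/2}$;
2. for some constant $C_0$, the function $D=V-2U_\varrho-C_0$ satisfies $D\ge-1$ on $\mathbb R$ and $D\le1$ on $J$;
3. $P_V(|\lambda_{\min}|>t)\le1/t$ for $t\ge s^K$.

Then $h(x)=\#\{i:\lambda_i\le x\}-\int_{-\infty}^x\varrho$ satisfies, for every $p<\infty$,
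$$\|h(x)\|_{L^p(P_V)}\le C_{K,p}\log^2(s+|x|).$$

*Proof.* Constants here depend only on $K$. Put
$$Y(z)=\sum_i\log|z-\lambda_i|-U_\varrho(z),\qquad Y_k(z)=Y(z)-\log|z-\lambda_k|.$$

*Step 1: resampling.* Given the other particles, $\lambda_k$ has density proportional to $F_k=e^{\beta Y_k-bD}$. Let $B=\sum_j\langle\lambda_j\rangle^{-2}$, let $B_k$ be this sum without its $k$th term, and set
$$W=\sum_k\frac{\langle\lambda_k\rangle^{-2}}{(1+B_k)F_k(\lambda_k)}\int F_k(x)\langle x\rangle^{-2}dx.$$
Integrating first over $\lambda_k$ and using $1+B_k\ge B$ gives
$$\mathbb EW=\pi\,\mathbb E\sum_k\frac{\langle\lambda_k\rangle^{-2}}{1+B_k}\le\pi.$$
Define $\Theta=s+W+B+|\lambda_{\min}|$ and $L(z)=\log(\Theta+|z|)$. Define $m$ by $e^{\beta m}=\int_Je^{\beta Y}\langle x\rangle^{-4}dx$. Since $|x-\lambda_k|\le\langle x\rangle\langle\lambda_k\rangle$, hypothesis 2 and the definition of $W$ yield
$$Y_k(\lambda_k)\ge m-CL(\lambda_k)\quad\text{for all }k.\tag{4}$$

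*Step 2: upper bound.* For real $x$, let $\delta(x)=(s+|x|)^{-K_1}$ with $K_1$ large. The restriction of $\varrho$ to $[x-2\delta,x+2\delta]$ has mass at most $1$, and its potential is bounded by $1$ on $|z-x|\le\delta$. On this disc, $Y$ and each $Y_k$ are therefore within $1$ of the log-modulus of a holomorphic function.

Let $\omega$ be the logarithmic potential of Lebesgue measure on the first unit subinterval of $J$. Then $\omega(z)=\log(s+|z|)+O(\log s)$. The function $Y-(K_1+4)\omega$ is subharmonic off $J$ and tends to $-\infty$ at infinity, so it attains its maximum at some $x_*\in J$.

Thus $Y\le Y(x_*)+C$ on $|z-x_*|\le\delta(x_*)$. Cauchy's estimate gives $Y\ge Y(x_*)-3$ on $|z-x_*|\le\delta(x_*)/C$. By the definition of $m$,
$$Y(x_*)\le m+(K_1+4)\log(s+|x_*|)+C.$$
The maximality of $x_*$ now gives
$$Y(z)\le m+CL(z)\quad\text{on }\mathbb C.\tag{5}$$

*Step 3: lower bound.* By (5) and the maximum principle, $Y_k\le m+CL(\lambda_k)$ on $|z-\lambda_k|\le\delta(\lambda_k)$. Combine this with (4) and Cauchy's estimate. For any sufficiently large constant $K_2$, we get $Y\ge m-CL$ on each circle
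$$|z-\lambda_k|=(\Theta+|\lambda_k|)^{-K_2}.$$
Outside the corresponding discs, $Y+K_3\log|z-\lambda_{\min}|$ is superharmonic and tends to $+\infty$. For $K_3$ large, it is at least $m-C\log\Theta$ on the boundary. The minimum principle and (5) give $|Y-m|\le CL$ outside the discs.

Fix a large absolute constant $K_0$. If $K_2$ is large enough, the gradient estimate for harmonic functions gives
$$|\nabla Y(x+iy)|\le CL(x+iy)/y\quad\text{for }y\ge\delta(x)/(2K_0).\tag{6}$$
In particular,
$$B=\partial_yY(i)+\int\varrho(x)\langle x\rangle^{-2}dx\le C\log\Theta+Cs^K.$$
Hence $\Theta\le C(s^K+W+|\lambda_{\min}|)$, and so $\|\log\Theta\|_p\le C_p\log s$.

*Step 4: counting.* The function $h$ has compact support. Its Poisson extension $\tilde h$ is, up to a factor $\pm\pi$, a harmonic conjugate of $Y$.

Start at $-2\Theta^K$, where $\tilde h=0$. In a unit neighbourhood of this point, $Y$ is harmonic with gradient $O(\log\Theta)$. Move up to height $\Theta^K+|x|$, then horizontally, then down to $x+iy$. Integrating (6) along this path gives $|\tilde h(x+iy)|\le CL(x)^2$ for $\delta(x)/(2K_0)\le y\le1$.

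Let $\Omega=\sup|h|/L^2$, and choose $x$ with $|h(x)|\ge\Omega L(x)^2/2$. Suppose $h(x)\ge1$, and write $\delta=\delta(x)$. Then $h\ge h(x)-1$ on $[x,x+2\delta]$, so
$$\tilde h(x+\delta+i\delta/K_0)\ge\tfrac12(h(x)-1)-C'\Omega L(x)^2/K_0,$$
where $C'$ is absolute. For $K_0$ large this gives $\Omega\le C$. If $h(x)\le-1$, use $[x-2\delta,x]$ instead. If $|h(x)|<1$, then $\Omega\le C$ trivially. Thus $|h|\le CL^2$, and the lemma follows. ∎

By (F3), the lemma applies to $(V_0,\rho_n)$. To the left of $J$, Hölder's inequality gives the additional decay
$$\|h(x)\|_2\le\|h(x)\|_4\,P_V(\lambda_{\min}\le x)^{1/4}.\tag{7}$$

Let $q=-\varphi'/c=(1+e^{c(\lambda-s)})^{-1}$. The lemma shows that $E_{V_0}\sum_{\lambda_i>t}e^{-c\lambda_i}\to0$ as $t\to\infty$, uniformly in $n$. With (F1), this gives joint convergence in law of $(\sum\varphi(\lambda_i),\sum q(\lambda_i),\sum q(\lambda_i)^2)$. In particular,
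$$Q_n:=E_{V_0}e^{-b\sum\varphi(\lambda_i)}\to Q(s).$$

## 3. The transport map

In this section $s\in\mathbb R$ and $c>0$ are fixed, and constants may depend on both.

Let $\chi$ be a standard logistic variable and put $\ell_\chi=(\ell+\chi/c)_+$. Define
$$\alpha_0(\ell)=\frac{2c}\pi\mathbb E\ell_\chi^{1/2},\qquad\alpha_1(\ell)=\frac{4c}{3\pi}\mathbb E\ell_\chi^{3/2},\qquad\alpha_2(\ell)=\frac{8c}{15\pi}\mathbb E\ell_\chi^{5/2},$$
so that $\alpha_{j+1}'=\alpha_j$. Let $\ell$ be the unique solution of $\ell+\alpha_0(\ell)=s$, and put $a=s-\ell=\alpha_0(\ell)$. Then $q(a+v)=\mathbb P(v<\ell_\chi)$ for $v>0$.

Writing $u=\lambda-a$ throughout, define
$$R(\lambda)=1+\frac1{2\pi}\int_0^\infty\varphi'[\lambda,a+v]\frac{dv}{\sqrt v},\qquad M(\lambda)=\frac32\int_0^1\sqrt t\,R(a+tu)\,dt,$$
$$\rho(\lambda)=\pi^{-1}u_+^{1/2}R(\lambda),\qquad\sigma(\lambda)=uM(\lambda)^{2/3}.$$
Since $\varphi$ is convex, $R,M\ge1$. The map $\sigma$ is a smooth increasing diffeomorphism of $\mathbb R$, with $\sigma'=RM^{-1/3}$. Its inverse $\tau$ pushes $\rho_\infty$ forward to $\rho$.

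Consider, on $\mathbb C\setminus[a,\infty)$, the function
$$G(z)=\sqrt{a-z}\,\Big(1+\frac c{2\pi}\int_0^\infty\frac{q(a+v)}{z-a-v}\frac{dv}{\sqrt v}\Big).$$
The principal value of $\int_0^\infty\frac{dv}{(u-v)\sqrt v}$ is $0$ for $u>0$ and $-\pi|u|^{-1/2}$ for $u<0$. Therefore
$$G(\lambda+i0)=\tfrac12\varphi'(\lambda)+u_-^{1/2}R(\lambda)-i\pi\rho(\lambda).\tag{8}$$

After the substitution $v=k^2$, the integral in $G$ is $(z-a)^{-1/2}$ times the Cauchy transform of an even Schwartz function, evaluated at $\sqrt{z-a}$. It therefore has a full, termwise differentiable expansion in powers of $1/(z-a)$, valid up to the cut. The bracket begins $1+\frac a{2(z-a)}+\frac{\alpha_1}{4(z-a)^2}$, whence
$$G(z)^2=-z-\frac{a^2/4+\alpha_1/2}z+O(z^{-2}).$$
By (8), $G^2+z$ is the Cauchy transform of $-cq\rho$. Hence
$$c\int q\rho=\frac{a^2}4+\frac{\alpha_1(\ell)}2.\tag{9}$$
Likewise $G-\sqrt{-z}=O(|z|^{-3/2})$ is the Cauchy transform of $\rho-\rho_\infty$, which therefore has total mass zero. Integrating the real part of (8) from $+\infty$ gives
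$$\varphi(\lambda)-2U_{\rho-\rho_\infty}(\lambda)+\tfrac43\lambda_-^{3/2}=\tfrac43\sigma(\lambda)_-^{3/2}.\tag{10}$$

Put $w(x)=\tau(x)-x$ and $w_1(x)=xw(x)$. The expansion and the zero total mass show that $w_1(x)=\text{const}+O(1/x)$ as $x\to+\infty$, with $w_1^{(j)}=O(x^{-1-j})$ for $j\ge1$. For $u<0$ we have $R-1\le c/(2\sqrt{|u|})$. Thus $w=O(\langle x\rangle^{1/2})$, and $\tau'$ and $1/\tau'$ are bounded.

Let $V=V_0+\varphi$ and $\tilde\rho_n=\tau_*\rho_n$, and set
$$e_n(x)=V(\tau x)-V_0(x)-2\int\log\tau[x,y]\,\rho_n(y)dy.$$
Then
$$(V-2U_{\tilde\rho_n})\circ\tau=\text{const}+D_n+e_n.\tag{11}$$

**Lemma 5.** We have $|e_n(x)|\le C\Lambda^{-1/2}\langle x_-\rangle^{3/2}$. Moreover, $|e_n'(x)|$ is at most $C\Lambda^{-1/2}\langle x\rangle^{-2}$ for $x\ge0$, and at most $C\Lambda^{-1/2}\langle x\rangle^{3/2}$ for $x<0$.

*Proof.* For $y>0$ put
$$\kappa(x,y)=\log\tau[x,y]+\frac{w(x)}y=\big(\log(1+w[x,y])-w[x,y]\big)+\frac{w_1[x,y]}y.$$
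The bounds on $w$ give $y\langle y\rangle|\kappa|\le C\langle x_-\rangle^{3/2}$. They also show that $y\langle y\rangle|\partial_x\kappa|$ is at most $C\langle x\rangle^{-2}$ for $x\ge0$, and at most $C\langle x\rangle^{3/2}$ for $x<0$.

Since $\int\rho_n(y)dy/y=\sqrt\Lambda/2$,
$$e_n(x)=\varphi(\tau x)+\frac{2xw+w^2}{\sqrt\Lambda}-2\int\kappa(x,y)\rho_n(y)dy.$$
We have $\int(\log|1-x/y|+x/y)\rho_\infty(y)dy=-\frac23x_-^{3/2}$. Truncate the $y$-integral at a large point, use $\tau_*\rho_\infty=\rho$ and $w(y)=O(1/y)$, and remove the truncation. This gives
$$\int\kappa(x,y)\rho_\infty(y)dy=U_{\rho-\rho_\infty}(\tau x)-\tfrac23(\tau x)_-^{3/2}+\tfrac23x_-^{3/2}=\tfrac12\varphi(\tau x),$$
where the last equality is (10). Hence
$$e_n=\Lambda^{-1/2}(2w_1+w^2)+2\int\kappa\,(\rho_\infty-\rho_n)\,dy.$$
The claims follow from $\int(\rho_\infty-\rho_n)\,dy/(y\langle y\rangle)\le C\Lambda^{-1/2}$. ∎

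Let $\mathcal E_V(\mu)=\int Vd\mu-\iint\log|x-y|\,d\mu\, d\mu$, and put $\mathcal E_n(s)=\mathcal E_V(\tilde\rho_n)-\mathcal E_{V_0}(\rho_n)\ge0$.

**Lemma 6.** As $n\to\infty$, $\mathcal E_n(s)\to\mathcal J(\ell)$, where
$$\mathcal J(t)=\frac{\alpha_2(t)}2+\frac{(s-t)\alpha_1(t)}2+\frac{(s-t)^3}{12}-\frac14\int_{-\infty}^t\alpha_0^2.$$

*Proof.* Let $\hat\tau$ be either the identity or the transport map for another value $s'$. By convexity of the logarithmic energy, (11), and $D_n\ge0$,
$$\mathcal E_V(\hat\tau_*\rho_n)-\mathcal E_V(\tilde\rho_n)\ge\int\big(e_n(\sigma\hat\tau x)-e_n(x)\big)\rho_n(x)dx.$$
The right side is $o(1)$ by Lemma 5, since $\sigma\hat\tau x-x=O(1/\langle x\rangle)$ for $x\ge0$. Marking the dependence on $s$ by superscripts, we obtain
$$\mathcal E_n(s)\le\int\varphi^s\rho_\infty+o(1),\qquad\mathcal E_n(s)-\mathcal E_n(s')\le\int(\varphi^s-\varphi^{s'})\rho^{s'}+o(1).$$
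The first integral tends to zero as $s\to-\infty$. Apply the second inequality in both directions along a partition, let $n\to\infty$, and then refine the partition. Since $\partial_s\varphi=cq$, formula (9) gives
$$\lim_n\mathcal E_n(s)=\int_{-\infty}^\ell\Big(\frac{\alpha_0^2}4+\frac{\alpha_1}2\Big)(1+\alpha_0')=\mathcal J(\ell).\qquad∎$$

## 4. Uniform estimates

Constants again depend only on $T_0$. In this section $r=r(s)$ and $X\ge X_*$, where $X_*$ is a large constant. Consequently $c\lesssim s^2$ and $s^{-3}\lesssim r\lesssim s^{1/2}$.

Put $\ell_0=X/c$ and $a_0=s-\ell_0=2c\sqrt{\ell_0}/\pi$. Taylor expansion gives
$$\mathbb E(t+\chi/c)_+^p=t^p\Big(1+\frac{p(p-1)\pi^2}{6(ct)^2}+O((ct)^{-4})\Big).\tag{12}$$
Thus $\alpha_0(\ell_0)-a_0=O(a_0X^{-2})$. Since $\alpha_0'\asymp1/r$ on $[\ell_0/2,2\ell_0]$,
$$|\ell-\ell_0|=|a-a_0|\lesssim\varepsilon/(cX).\tag{13}$$

**Lemma 7.** $\mathcal J(\ell)=I+\frac r6+\frac1{12}\log\frac{2X}\pi-\zeta'(-1)+O(\varepsilon)$.

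*Proof.* We have $\mathcal J'(t)=-\frac14(s-t-\alpha_0(t))^2$. So (13) gives $\mathcal J(\ell)=\mathcal J(\ell_0)+O(X^{-4})$.

Let $\chi'$ be an independent copy of $\chi$, and let $\Delta=|\chi-\chi'|/2$, so that $\mathbb E\Delta^2=\pi^2/6$. Explicit integration and expansion give
$$\int_{-\infty}^{\ell_0}\alpha_0^2=\frac4{\pi^2}\mathbb E\int_{-\infty}^X\sqrt{(x+\chi)_+(x+\chi')_+}\,dx=\frac{2X^2}{\pi^2}+\frac16-\frac{\log(2X)}3+\frac2{\pi^2}\mathbb E[\Delta^2\log\Delta]+O(X^{-2}).$$
The density of $\chi-\chi'$ is $\frac{d^2}{dx^2}\frac x{e^x-1}$. Hence $\mathbb E(2\Delta)^p=2(p-1)\Gamma(p+1)\zeta(p)$ for $p>1$. Differentiate at $p=2$ and use $\zeta'(2)/\zeta(2)=\gamma+\log(2\pi)-1+12\zeta'(-1)$, where $\gamma$ is Euler's constant. This yields
$$\int_{-\infty}^{\ell_0}\alpha_0^2=\frac{2X^2}{\pi^2}-\frac13\log\frac{2X}\pi+\frac23+4\zeta'(-1)+O(X^{-2}).$$
The leading terms of $\mathcal J(\ell_0)$ sum to $I$. By (12), the corrections to its first two terms are $r/6$ and $1/6$, with total error $O((1+r)X^{-2})=O(\varepsilon)$. Adding these contributions proves the lemma. ∎

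Put
$$f=\log\sigma',\qquad\mathcal K(x,y)=\partial_x\partial_y\log\sigma[x,y]=\frac{\sigma'(x)\sigma'(y)}{(\sigma(x)-\sigma(y))^2}-\frac1{(x-y)^2}.$$

**Lemma 8.** We have
$$R+M-2\lesssim\frac{c\log(s+|u|)}{\sqrt{\ell+|u|}}\lesssim\frac{\mathcal L}r.\tag{14}$$
The function $\mathcal K_1(x)=|f'(x)|+\int|\mathcal K(x,y)|dy$ satisfies
$$\int\mathcal K_1(x)\log^4(s+|x|)\,dx\lesssim\theta\mathcal L^5.\tag{15}$$

*Proof.* Let $d(\lambda)=1/c+|\lambda-s|$. We first show that
$$|R^{(j)}|\lesssim(R-1)/d^j,\qquad|M^{(j)}|\lesssim(M-1)/d^j\qquad(j=1,2).\tag{16}$$

Let $p(x)=1/(1+e^{-x})$. Then $\varphi'[\lambda,a+v]=c^2p[x,y]$, where $x=c(\lambda-s)$ and $y=c(v-\ell)$. We always have $p[x,y]\lesssim\langle x-y\rangle^{-1}$, and $p[x,y]\gtrsim(\langle x\rangle\langle y\rangle)^{-1}$ when $xy\le0$. Moreover,
$$\langle x\rangle^j|\partial_x^jp[x,y]|\lesssim p[x,y]+\frac{e^{-|x|/4}}{\langle x-y\rangle}\lesssim p[x,y]+\frac1{\langle x\rangle\langle y\rangle}.$$
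When $|x|\le2$ or $|x-y|\le|x|/2$, this follows by writing $p[x,y]$ as an average of $p'$ and using $|p^{(j+1)}|\lesssim p'$. Otherwise it follows by differentiating the quotient.

The integrals of $\langle c(v-\ell)\rangle^{-1}v^{-1/2}$ over $(0,\ell)$ and over $(\ell,\infty)$ are both of order $\log X/(c\sqrt\ell)$. On one of these ranges $xy\le0$. So the term $(\langle x\rangle\langle y\rangle)^{-1}$ contributes $O(R-1)$, which proves (16) for $R$.

For $|u|\le\ell/2$, differentiate $M$ under the integral sign, where $d\asymp\ell$ throughout. For $|u|\ge\ell/2$ we have $d\lesssim|u|$, and the bound on $R'$ gives $M-1\gtrsim(R-1)d/|u|$. The identities $2uM'=3(R-M)$ and $2uM''=3R'-5M'$ then complete the proof of (16).

For $|u|\ge\ell/2$, the bound (14) on $R-1$ follows from $p[x,y]\lesssim\langle x-y\rangle^{-1}$. It extends to $|u|\le\ell/2$ by (16), and to $M-1$ by averaging.

Since $f=\log R-\frac13\log M$, we obtain
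$$|f|\lesssim R+M-2,\qquad |f^{(j)}|\lesssim d^{-j}\min(1,R+M-2)\lesssim\theta d^{-j}\quad(j=1,2).$$
Taylor's formula gives $|\mathcal K(x,y)|\lesssim\theta/d(x)^2$ for $|x-y|\le d(x)/2$.

Consider the remaining $y$. If $\theta<1$, then $|f|\lesssim\theta$, so $|\mathcal K|\lesssim\theta/(x-y)^2$. If $\theta=1$, integrate the two terms of $\mathcal K$ separately. The first contributes
$$\sum_\pm\frac{\sigma'(x)}{|\sigma(x\pm d(x)/2)-\sigma(x)|}\lesssim\frac1{d(x)},$$
and the second contributes $4/d(x)$. In either case $\mathcal K_1\lesssim\theta/d$. Hence the range $|x|\le s^{30}$ contributes $O(\theta\mathcal L^5)$ to (15).

Finally, (14) gives $|\sigma'-1|\le R+M-2\lesssim s^4\langle\lambda\rangle^{-1/3}$. For $|x|>s^{30}$ and $|x-y|>d(x)/2$, it follows that
$$|\mathcal K(x,y)|\lesssim s^4\big(|x|^{-1/3}+\langle y\rangle^{-1/3}\big)/(x-y)^2.$$
Near the diagonal, Taylor's formula gives $|\mathcal K|\lesssim s^4|x|^{-7/3}$. Thus $\mathcal K_1(x)\lesssim s^4|x|^{-4/3}$, and this range contributes $O(1/s)=O(\theta)$. ∎

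**Lemma 9.** $\int\rho\log\sigma'=S+O(\varepsilon\mathcal L^2)$.

*Proof.* Since $q(a+v)=\mathbb P(v<\ell_\chi)$, for $u>0$ we have
$$R-1=\frac c{\pi\sqrt u}\,\mathbb E\,g\big(\sqrt{u/\ell_\chi}\big),\qquad g(\infty):=0.\tag{17}$$
Let $n_0(u)=2u^{3/2}/(3\pi)$, so that $\rho\,du=R\,dn_0=d(n_0M)$. Let $n_1=n_0(M-1)$. Integrate the term $\log M$ by parts. Its boundary term $n_0\,\Xi(M-1)$ vanishes at infinity, and we get
$$\int\rho\log\sigma'=\int\Xi(R-1)\,dn_0+\lim_{t\to\infty}\Big(n_1(t)-\frac12\int_0^tn_1(u)\frac{du}u\Big).$$

By (17), $n_1(u)=\frac{2c}{\pi^2}\mathbb E\big[\ell_\chi g_1(\sqrt{u/\ell_\chi})\big]$, where
$$g_1(k)=\int_0^ktg(t)dt=\frac k2+\frac{k^2-1}2g(k).$$
The function
$$g_1(k)-\int_0^kg_1(t)\frac{dt}t=\frac{g_1(k)-k}2+\frac12\int_0^kg(t)\frac{dt}t$$
is bounded and tends to $\pi^2/8$. By dominated convergence and (13), the limit above equals $\frac c4\mathbb E\ell_\chi=X/4+O(\varepsilon)$.

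The second term of $S$ equals $\int\Xi(R_0-1)dn_0$, where $R_0$ is defined by (17) with $\ell_0$ in place of $\ell_\chi$. Put $\tilde g(u,t)=g(\sqrt{u/t})-\sqrt{t/u}$. Then
$$\sqrt u\,(R-R_0)=\frac{a-a_0}{2\sqrt u}+\frac c\pi\mathbb E\big[\tilde g(u,\ell_\chi)-\tilde g(u,\ell_0)\big].\tag{18}$$
We use $|\Xi(R-1)-\Xi(R_0-1)|\le|R-R_0|\log\max(R,R_0)$. By (17), $\int u^{-1/2}(R+R_0-2)du\le\pi c$. So the first term of (18) contributes $O(c|a-a_0|)=O(\varepsilon)$.

The function $\tilde g(\cdot,t)$ has $L^1$ norm $Ct$ and a logarithmic singularity at $t$, and $\partial_t\tilde g=\frac{\sqrt t}{2\sqrt u(u-t)}$. Hence
$$\|\tilde g(\cdot,t)-\tilde g(\cdot,t')\|_1\lesssim|t-t'|\log\Big(2+\frac{t+t'}{|t-t'|}\Big).$$
The second term of (18) therefore has $L^1$ norm $O(\mathcal L)$. Outside $|u-\ell_0|\le\ell_0s^{-10}$, we have
$$\log\max(R,R_0)\le\log(1+C\mathcal L/r)\lesssim\varepsilon\mathcal L.$$
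The excluded interval contributes $O(s^{-8})$ to either integral. This proves the lemma. ∎

## 5. Proof of Proposition 3

**The case $X\ge X_*$.** For large $n$, Lemma 4 applies to $(V,\tilde\rho_n)$ with an absolute $K$:

* Hypothesis 1 follows from $\tilde\rho_n\le\rho$ and (14).
* Hypothesis 2 follows from (11), Lemma 5 and $D_n\ge\frac43x_-^{3/2}$.
* For hypothesis 3, Jensen's inequality, Lemma 4 for $V_0$ and (7) give $Q_n\ge e^{-s^6}$. Since $dP_V/dP_{V_0}\le1/Q_n$, (F3) suffices.

In the integral defining $Q_n$, substitute $\lambda_i=\tau(x_i)$. Write $\nu=\sum\delta_{x_i}-\rho_n$. Expanding the Hamiltonian and including the Jacobian gives the exact identity
$$\log Q_n=-b\,\mathcal E_n(s)+(1-b)\int\rho_n\log\tau'+\log E_{V_0}e^{\mathcal R},$$
where
$$\mathcal R=-b\int e_n\,d\nu+b\iint\log\tau[x,y]\,d\nu\,d\nu+(1-b)\int\log\tau'\,d\nu.$$
The measure $P_{V_0}$ tilted by $e^{\mathcal R}$ is the law of $(\sigma(\lambda_i))_i$ under $P_V$. Jensen's inequality, applied under each measure, gives
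$$E_{V_0}\mathcal R\le\log E_{V_0}e^{\mathcal R}\le E_V[\mathcal R\circ\sigma].$$

Let $h$ be the distribution function of $\tau_*\nu$. It has compact support, so integration by parts gives
$$\mathcal R=b\int(e_n\circ\sigma)'h-b\iint\mathcal K(x,y)h(x)h(y)\,dx\,dy+(1-b)\int f'h.$$
Under both measures, Lemma 4 gives $\|h(x)\|_2\lesssim\log^2(s+|x|)$. For $P_{V_0}$ we use here that $|\sigma(x)|\le s^C\langle x\rangle$.

By Lemma 5 and (7), the expectation of the first term tends to zero as $n\to\infty$. By Cauchy–Schwarz, the symmetry of $\mathcal K$, and (15), the other two expectations are $O(\theta\mathcal L^5)$.

Since $\log\tau'(x)=O(x^{-2})$ at $+\infty$, we have $\int\rho_n\log\tau'\to-\int\rho\log\sigma'$. Lemmas 6, 7 and 9 now give (2), and hence (1).

**The case $X<X_*$.** Here $c\ge c_1:=\kappa s^2$ for a small constant $\kappa>0$. We choose $\kappa$ small enough that the first case applies at $c_1$, for depths in $[s/2,s]$. We mark the dependence on $c$ and $s$ by subscripts.

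Put $\delta=2\mathcal L/c_1$ and $\mathcal D=\sum_k\min(1,e^{s-\lambda_k})$. The variable $\mathcal D$ is decreasing in the particles, and Lemma 4 gives $E_{V_0}\mathcal D\lesssim s^{3/2}$. For every bounded increasing $F\ge0$, Jensen's inequality and (F5) give
$$E_{V_0}\big[Fe^{-2s^{-2}\mathcal D}\big]\ge e^{-2s^{-2}E_{V_0}\mathcal D}E_{V_0}F\ge\tfrac12E_{V_0}F.$$
On $\{\lambda_{\min}\ge s+\delta\}$ we have $\sum\varphi_{c,s}(\lambda_k)\le2s^{-2}\mathcal D$. For every configuration,
$$\sum\varphi_{c_1,s-\delta}(\lambda_k)\le\sum\varphi_{c,s}(\lambda_k)+s^{-2}\mathcal D.$$
Take $F=\mathbf 1\{\lambda_{\min}\ge s+\delta\}$, and then $F=e^{-b\sum\varphi_{c,s}(\lambda_k)}$. Letting $n\to\infty$ gives
$$\tfrac12\mathbb P(\lambda_1\ge s+\delta)\le Q_c(s)\le2Q_{c_1}(s-\delta).$$
By (F4), the first case and (3), both bounds have logarithm
$$-bs^3/12-(1-b)\tfrac{\sqrt2}3s^{3/2}+O(\mathcal L^5).$$
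Applying (3) at $c$ proves (1). ∎

## 6. Proof of Theorem 1

Let $r$ be as in the theorem, and put $\hat s=s+c^{-1}\log(1+N/b)$. Then $r=r(\hat s)$. Since $N\lesssim\hat s^{3/2}$, we have $\hat s-s=O(\mathcal L/c)$. Let $K$ be a large constant.

**The case $X\le K\mathcal L^4$.** Here $r\le1$ and $N\lesssim\mathcal L^4$. By (F2),
$$Q(s+4\mathcal L/c)-e^{-b^2s^4}\le\mathbb P(\Upsilon\le-s)\le e^{b^2}Q(s).$$
By $dI/ds=cN$ and (3), moving $s$ by $O(\mathcal L/c)$ changes the right side of (1) by $O(\mathcal L^5)$. The term $e^{-b^2s^4}$ is negligible, so (a) follows.

**The case $X>K\mathcal L^4$.** From now on, $\varphi$, $q$ and $\rho$ are taken at $\hat s$. By (F2),
$$b^2e^{c\Upsilon}\overset d=\sum_k\gamma_ke^{-c\lambda_k},$$
where the $\gamma_k$ are independent Gamma$(b,1)$ variables, independent of the points (compare [13]).

Let $Y=e^{c\hat s}\sum\gamma_ke^{-c\lambda_k}$ and $y_0=b^2+bN$. Let $\hat{\mathbb E}$ denote expectation after tilting by $e^{-Y}/Q(\hat s)$. Then
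$$\mathbb P(\Upsilon\le-s)=Q(\hat s)\,e^{y_0}\,\hat{\mathbb E}\,\Pi,\qquad\Pi=\hat{\mathbb E}\big[e^{Y-y_0}\mathbf 1_{Y\le y_0}\,\big|\,\lambda\big]\le1.\tag{19}$$

Under the tilt and given the points, $Y$ has the law of $\sum q(\lambda_k)\gamma_k$ with independent Gamma$(b,1)$ weights. Its conditional mean and variance are
$$m=b\sum q(\lambda_k),\qquad v=b\sum q(\lambda_k)^2.$$
The tilted law of $(m,v)$ is the limit of its law under $P_V$. Lemma 4 and Fatou's lemma show that $m-b\int q\rho$ and $v-b\int q^2\rho$ have $L^2$ norms $O(\mathcal L^2)$.

By (9), (12) and (13), $\int q\rho=N+O(1)$. By (14) and $q(1-q)\le e^{-c|\lambda-\hat s|}$, we have $\int q(1-q)\rho\lesssim r+\mathcal L$. Thus
$$\|m-y_0\|_2\lesssim\mathcal L^2,\qquad\|v-bN\|_2\lesssim N\mathcal L^2/X.\tag{20}$$

The conditional characteristic function of $Y$ is $\prod_k(1-itq(\lambda_k))^{-b}$. Its modulus is at most $(1+t^2)^{-v/2}$, because $1+t^2q^2\ge(1+t^2)^{q^2}$. For $|t|\le1/2$, its logarithm is $itm-vt^2/2+O(v|t|^3)$. For $v\ge10$, Fourier inversion therefore gives the conditional density
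$$(2\pi v)^{-1/2}e^{-(y-m)^2/(2v)}+O(1/v),$$
uniformly in $y$. Hence
$$\Pi=\frac1{\sqrt{2\pi v}}\int_0^\infty e^{-t-(y_0-t-m)^2/(2v)}dt+O(1/v).\tag{21}$$

For $K$ large, (20) and (21) show that $\Pi\gtrsim N^{-1/2}$ with tilted probability at least $1/2$. So $\log\hat{\mathbb E}\Pi=O(\mathcal L)$, and (19) and (1) prove (a).

Under the hypothesis of (b), we have $X\gtrsim s$ and $\theta\mathcal L^5\to0$. By (20) and (21), $\sqrt{2\pi bN}\,\Pi\to1$ in probability, and this variable is bounded on $\{v\ge bN/2\}$. The complementary event has probability $O(\mathcal L^4/s^2)=o(N^{-1/2})$, and $\Pi\le1$ there. Hence $\hat{\mathbb E}\Pi\sim(2\pi bN)^{-1/2}$. Substituting this and (2) into (19) proves (b). ∎

## 7. Proof of Theorem 2

Write $Z_A=Z_A(2T,0)$ and $J_A(h)=-\log\mathbb P(\log Z_A\le-h)$. Constants in this section may also depend on the boundary parameters. The idea is to imitate a change of boundary parameter by shifting the noise in a thin strip.

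**Lemma 10.** Let $A<A'$. Then $J_{A'}\le J_A$. For all $T\ge T_0$, $p\ge2$ and $h\in\mathbb R$,
$$\sqrt{J_A\big((1-1/p)h-C\big)}\le\sqrt{J_{A'}(h)+\log2}+C\sqrt{Tp}.$$

*Proof.* We use a finite-dimensional martingale approximation, as in [20]. Let $\mathbf W$ be the law of the reflected Brownian bridge $\omega$ from $0$ to $0$ on $[0,2T]$, multiplied by the Neumann heat kernel at $(2T,0,0)$. Let $L$ be its boundary local time, normalized so that the weight $e^{-AL}$ produces the Robin kernel with parameter $A$.

Divide $[0,2T]\times[0,j]$ into cells of size $2^{1-j}T\times2^{-j}$, and let $e_i$ be their $L^2$-normalized indicators. Put $\xi_i=\xi(e_i)$ and $e_i(\omega)=\int e_i(t,\omega_t)dt\ge0$. Define
$$\mathbf M(d\omega)=\exp\Big(\sum_i\big(\xi_ie_i(\omega)-\tfrac12e_i(\omega)^2\big)\Big)\mathbf W(d\omega),\qquad Z_A^j(\xi)=\int e^{-AL}\,d\mathbf M.$$

The variable $Z_A$ is the $L^2$-convergent chaos series whose kernels are products of Robin heat kernels [19, 24]. These products are the finite-dimensional densities of $e^{-AL}\mathbf W$. Comparing chaos expansions gives $Z_A^j=\mathbb E[Z_A\mid(\xi_i)_i]$. Hence $Z_A^j\to Z_A$ in $L^2$. In particular $Z_{A'}\le Z_A$, which is the first claim.

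Let $\kappa=1+(A'-A)+|A'|$. Choose a dyadic $\delta$ with $\frac1{4p\kappa}<\delta\le\frac1{2p\kappa}$, and put $\psi=\frac\kappa\delta\mathbf 1_{[0,2T]\times[0,\delta]}$. For large $j$, $\psi$ lies in the span of the $e_i$. Also $\|\psi\|_2^2\le CTp$.

Let $\mathcal O$ be the time that $\omega$ spends in $[0,\delta]$. Hölder's inequality gives
$$Z_A^j(\xi-\psi)=\int e^{-AL-\kappa\mathcal O/\delta}d\mathbf M\le(Z_{A'}^j)^{1-1/p}\,Y^{1/p},\qquad Y=\int e^{p\kappa(L-\mathcal O/\delta)}d\mathbf M.$$
By the Feynman–Kac formula, $\mathbb EY$ is the heat kernel at $(2T,0,0)$ of the quadratic form
$$\frac12\int_0^\infty(\phi')^2-\frac{p\kappa}2\phi(0)^2+\frac{p\kappa}\delta\int_0^\delta\phi^2.$$
This form is nonnegative, since $\phi(0)^2\le\frac2\delta\int_0^\delta\phi^2+2\delta\int_0^\delta(\phi')^2$. Its diagonal heat kernel is therefore nonincreasing in time.

At time $\min(1,2T_0)/p^2$, that kernel is at most the Robin kernel with parameter $-p\kappa$, which is $O(p)$ by Brownian scaling. Thus $\mathbb P(Y\le Cp)\ge1/2$.

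Both $Z_{A'}^j$ and $Y$ are increasing in the $\xi_i$. By (F5), for every $z>0$,
$$\mathbb P\big(Z_A^j(\xi-\psi)\le Cz^{1-1/p}\big)\ge\tfrac12\,\mathbb P(Z^j_{A'}\le z).\tag{22}$$

For any event $E$ and any $k>1$, the Cameron–Martin formula and Hölder's inequality give
$$\mathbb P(\xi-\psi\in E)\le\mathbb P(\xi\in E)^{1-1/k}e^{(k-1)\|\psi\|_2^2/2}.$$
Optimizing over $k$ yields
$$\sqrt{-\log\mathbb P(\xi\in E)}\le\sqrt{-\log\mathbb P(\xi-\psi\in E)}+\|\psi\|_2/\sqrt2.$$
Combine this with (22) at $z=2e^{-h}$, and let $j\to\infty$. ∎

Put $j_A(s)=J_A(T/12+cs)=-\log\mathbb P(\Upsilon_T^A\le-s)$. Directly from the definitions,
$$\Phi\asymp\min(s^3,cs^{5/2}),\qquad s\,\partial_s\Phi\asymp\Phi,\qquad\eta^3\asymp(1+c^2/s)\,T/\Phi.$$
Theorem 1(a), together with $N,S\lesssim s^{3/2}$ and $dI/ds=cN$, gives
$$j_{-1/2}(s)=\Phi+O(s^{3/2}\mathcal L)=(1+O(\eta))\Phi.\tag{23}$$

In Lemma 10, take $h=T/12+cs$ and $p=(1+c^2/s)/\eta$. Then $h/p+C\lesssim\eta cs$ and $Tp\asymp\eta^2\Phi$. For $A<A'$ we obtain
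$$j_{A'}(s)\le j_A(s),\qquad\sqrt{j_A((1-C\eta)s)}\le\sqrt{j_{A'}(s)}+C\eta\sqrt\Phi.$$

For a boundary parameter above $-1/2$, take $A=-1/2$ and use (23). For a parameter below $-1/2$, take $A'=-1/2$, apply the second inequality at $(1+2C\eta)s$, and use (23) again. In both cases, the bound $s\,\partial_s\Phi\asymp\Phi$ shows that the change of depth costs only $O(\eta\Phi)$. This proves Theorem 2. ∎

## References

[1] Y. Ameur, Repulsion in low temperature β-ensembles, *Comm. Math. Phys.* 359 (2018). See also Y. Ameur and J. L. Romero, arXiv:2010.10179.

[2] J. Baik, R. Buckingham, J. DiFranco, Asymptotics of Tracy–Widom distributions and the total integral of a Painlevé II function, *Comm. Math. Phys.* 280 (2008).

[3] G. Barraquand, A. Borodin, I. Corwin, M. Wheeler, Stochastic six-vertex model in a half-quadrant and half-line open ASEP, *Duke Math. J.* 167 (2018).

[4] F. Bekerman, A. Figalli, A. Guionnet, Transport maps for β-matrix models and universality, *Comm. Math. Phys.* 338 (2015).

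[5] H.-P. Blatt, On the distribution of simple zeros of polynomials, *J. Approx. Theory* 69 (1992).

[7] A. Borodin, V. Gorin, Moments match between the KPZ equation and the Airy point process, *SIGMA* 12 (2016).

[8] M. Cafasso, T. Claeys, A Riemann–Hilbert approach to the lower tail of the KPZ equation, *Comm. Pure Appl. Math.* 75 (2022).

[9] C. Charlier, T. Claeys, G. Ruzza, Uniform tail asymptotics for Airy kernel determinant solutions to KdV and for the narrow wedge solution to KPZ, arXiv:2111.14569.

[10] I. Corwin, P. Ghosal, A. Krajenbrink, P. Le Doussal, L.-C. Tsai, Coulomb-gas electrostatics controls large fluctuations of the KPZ equation, *Phys. Rev. Lett.* 121 (2018).

[11] I. Corwin, P. Ghosal, Lower tail of the KPZ equation, arXiv:1802.03273.

[13] V. Gorin, S. Sodin, The KPZ equation and moments of random matrices, *J. Math. Phys. Anal. Geom.* 14 (2018).

[16] S. Karlin, Y. Rinott, Classes of orderings of measures and related correlation inequalities I, *J. Multivariate Anal.* 10 (1980).

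[17] Y. H. Kim, The lower tail of the half-space KPZ equation, *Stochastic Process. Appl.* 142 (2021).

[18] M. Ledoux, B. Rider, Small deviations for beta ensembles, *Electron. J. Probab.* 15 (2010).

[19] S. Parekh, The KPZ limit of ASEP with boundary, *Comm. Math. Phys.* 365 (2019).

[20] J. Quastel, A. Ramírez, B. Virág, KPZ fluctuations in the planar stochastic heat equation, arXiv:2210.13607.

[21] J. Ramírez, B. Rider, B. Virág, Beta ensembles, stochastic Airy spectrum, and a diffusion, *J. Amer. Math. Soc.* 24 (2011).

[22] M. Shcherbina, Change of variables as a method to study general β-models: bulk universality, *J. Math. Phys.* 55 (2014).

[23] L.-C. Tsai, Exact lower tail large deviations of the KPZ equation, arXiv:1809.03410.

[24] X. Wu, Intermediate disorder regime for half-space directed polymers, arXiv:1804.09815.

[25] C. Zhong, Large deviation bounds for the Airy point process, arXiv:1910.00797.
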